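\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
  {\par\noindent\textit{Proof. }}{\hfill$\lrcorner$\par\medskip}

\newcommand{\LC}[1]{\mathsf{C}^{#1}}
\newcommand{\FS}{\boldsymbol{S}}
\newcommand{\Fg}{\boldsymbol{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\att}{\mathsf{att}}
\renewcommand{\hat}{\widehat}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Linear Bound on the Weisfeiler-Leman
  Dimension of Graphs of Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

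\begin{document}
\maketitle

\begin{abstract}
  The Weisfeiler-Leman (WL) dimension of a graph is the least $k$ such
  that $k+1$ variables suffice to describe the graph in first-order
  logic with counting. Grohe and Kiefer showed that it is at most
  $4g+3$ for graphs embeddable in a surface of Euler genus $g$, and at
  most $2g+3$ if the surface is orientable.

  We give a short proof of both bounds. Like the original one, it is an
  induction that starts from the known bound for planar graphs. The
  inductive step repeats a single local operation until a definable
  family of non-separating cycles has shrunk to one cycle. It applies
  to all embedded graphs, whatever their connectivity or
  representativity.
\end{abstract}

\section{Introduction}

The $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL), whose
two-dimensional version goes back to \cite{WL68}, tries to tell graphs
apart by repeatedly refining a colouring of their $k$-tuples of
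vertices. It succeeds exactly when the graphs differ on a sentence of
$\LC{k+1}$, first-order logic with counting quantifiers and $k+1$
variables \cite{CFI92,IL90}. The \emph{WL dimension} of a graph is the
least $k$ for which $k$-WL tells it apart from all non-isomorphic
graphs.

This parameter is unbounded in general \cite{CFI92}. Grohe proved that
it is bounded on the graphs embeddable in any fixed surface
\cite{Gro00,Gro12}, and later on every class with an excluded minor
\cite{Gro17}. For planar graphs, Kiefer, Ponomarenko, and Schweitzer
\cite{KPS19} obtained the bound $3$, which a recent preprint
\cite{GMRV26} lowers to $2$. For the other surfaces, Grohe and Kiefer
\cite{GK19} established the following two results. The purpose of this
paper is to prove them in a simpler way.

\begin{theorem}\label{thm:main}
  Every graph of Euler genus $g$ has WL dimension at most $4g+3$.
\end{theorem}

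\begin{corollary}\label{cor:orient}
  Every graph that embeds in an orientable surface of Euler genus $g$
  has WL dimension at most $2g+3$.
\end{corollary}

The proof in \cite{GK19} is the only earlier one we know of, and we
keep its starting point, which builds on \cite[Chapter~15]{Gro17}. One
would like to lower the genus by deleting a shortest topologically
non-trivial cycle. Fixing three of its vertices does not define the
cycle, but it does define a family of cycles, a \emph{necklace}. Grohe
and Kiefer first reduce to 3-connected graphs of representativity at
least $3$. They then cut through the disks spanned by the necklace,
whose interiors they define using the uniqueness of plane embeddings.
This fails in the presence of so-called simplifying patches, which
require a second, longer argument about their fibres and bridges.

We never define the interior of a disk. Instead, we thin out the
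necklace until all vertices in the same position have the same logical
type. The necklace then contains \emph{beads} of a very simple shape:
bundles of parallel paths with common ends. We set aside whatever is
attached to a single bead only, and we draw a new edge between the ends
of each bead. The resulting graph lies in the same surface and has a
shorter necklace, so it is identified by induction. Each piece we set
aside is identified with the help of one further vertex, because this
vertex fixes a path whose deletion lowers the genus of the piece. Thus
each step down in genus costs $3+1$ variables.

This makes the reduction to 3-connected graphs, representativity,
Whitney's Theorem, and the theory of patches unnecessary. Apart from
textbook facts on surfaces and planarity, we use two results, both of
which are also taken as given in \cite{GK19}: the correspondence
between $k$-WL and $\LC{k+1}$, and the planar case \cite{KPS19}.

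\subsection*{Outline of the Paper}
Sections~\ref{sec:prelim}--\ref{sec:wl} collect standard material from
topology and logic. Section~\ref{sec:necklaces} shows how to find a
necklace and how to shorten it. Section~\ref{sec:main} carries out the
induction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple. In a \emph{coloured graph}, each vertex
and each of the two orientations of each edge carries a colour, and
isomorphisms must preserve these. For a tuple $\bar v$ of vertices,
$G_{\bar v}$ is obtained from $G$ by adding a separate new mark to the
colour of each entry of $\bar v$. We write $G\setminus X$ for the
result of deleting the vertices of a set or subgraph $X$.

Let $N$ be a subgraph of $G$. An \emph{$N$-bridge} is either an edge
outside $E(N)$ with both ends in $N$, or a component of $G\setminus N$
together with all edges leaving it and their ends. The vertices that a
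bridge shares with $N$ are its \emph{attachments}. Each edge outside
$E(N)$ lies in exactly one bridge.

\subsection{Topology}

Surfaces are compact, connected, and without boundary. Curves and
embeddings are piecewise linear, embeddings need not be cellular, and
we identify an embedded graph with its drawing. A simple closed curve
$\Fg$ in a surface $\FS$ is \emph{separating} if $\FS\setminus\Fg$ is
disconnected. For cycles of an embedded graph, the word always has this
topological meaning.

We add edge sets modulo $2$. Every element $Z$ of the cycle space of a
graph embedded in $\FS$, and hence every closed walk, has a homology
\emph{class} $[Z]\in H_1(\FS;\ZZ_2)$, and $[Z+Z']=[Z]+[Z']$. For the
following two facts, see \cite{Gib10,MT01} and
\cite[Appendix~B]{Die17}.

\begin{fact}\label{fact:sep}
  A cycle is separating if and only if its class is $0$. In this case
  its complement in $\FS$ has exactly two components, its
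  \emph{sides}, and crossing the cycle at any point leads from one to
  the other.
\end{fact}

\begin{fact}\label{fact:cut}
  Let $\Fg$ be a non-separating simple closed curve in a surface $\FS$
  of Euler genus $g$. Then $\FS\setminus\Fg$ embeds in a surface of
  Euler genus less than $g$. If $\FS$ is orientable, it embeds in the
  orientable surface of Euler genus $g-2$.
\end{fact}

The next two lemmas are folklore. In both, $G$ is a graph embedded in
$\FS$.

\begin{lemma}\label{lem:planar}
  If all cycles of $G$ are separating, then $G$ is planar.
\end{lemma}

\begin{proof}
  For a face $f$, the edges that have $f$ on exactly one side form an
  element $\partial f$ of the cycle space. A separating cycle is the
  sum of the $\partial f$ over the faces on one of its sides. So the
  $\partial f$ generate the cycle space, and each edge lies in at most
  two of them. By Mac Lane's criterion \cite[Section~4.5]{Die17}, a
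  graph with such a generating set is planar.
\end{proof}

\begin{lemma}\label{lem:theta}
  Let $P_1,P_2,P_3\subseteq G$ be internally disjoint paths from $a$ to
  $b$, any two of which form a separating cycle. Then no component of
  $G\setminus(P_1\cup P_2\cup P_3)$ is adjacent to inner vertices of
  all three paths.
\end{lemma}

\begin{proof}
  Suppose that $A$ is such a component. For
  $\{\lambda,\mu,\nu\}=\{1,2,3\}$, the interior of $P_\lambda$ lies on
  the same side of $P_\mu\cup P_\nu$ as $A$. Let $\chi_\lambda$ be $0$
  on this side and $1$ on the other. Crossing one of the paths changes
  exactly two of these three functions. Hence $\chi_1+\chi_2+\chi_3$ is
  constant modulo $2$ off the three paths, and its value on $A$ is $0$.
  The paths cut a small disk around $a$ into three sectors. In the
  sector between $P_1$ and $P_2$ we have $\chi_1=\chi_2=0$ and
  $\chi_3=1$, a contradiction.
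\end{proof}

\section{Finite Variable Logic with Counting}\label{sec:logic}

We regard a coloured graph as a structure with an edge relation and one
relation per colour. The logic $\LC k$ consists of the first-order
formulae with counting quantifiers $\exists^{\ge c}x$ in which every
subformula has at most $k$ free variables. After renaming bound
variables, these are just the formulae with $k$ variables. Three
variables suffice to say that two vertices are joined by a walk of a
given length, also if its vertices and edges are required to lie in
given relations. So three variables express distances and, in graphs of
a fixed order, reachability.

The \emph{$\LC k$-type} of a tuple of at most $k$ vertices is the set
of $\LC k$-formulae it satisfies. We write
$(G,\bar v)\equiv_k(\hat G,\bar w)$ if $\bar v$ and $\bar w$ have the
same type, and $G\equiv_k\hat G$ in the case of empty tuples. Within two
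given graphs $G$ and $\hat G$, each type is defined by a single
$\LC k$-formula, since only finitely many other types have to be
excluded. In particular, if $G\equiv_k\hat G$, then every type
occurring in $G$ occurs in $\hat G$. We say that $\LC k$
\emph{identifies} $G$ if $G\equiv_k\hat G$ implies $G\cong\hat G$ for
every coloured graph $\hat G$.

\begin{lemma}\label{lem:subst}
  Let $k\ge2$ and $h\ge0$, and let
  $(G,\bar v)\equiv_{k+h}(\hat G,\bar w)$ for $h$-tuples
  $\bar v,\bar w$. Let $H$ be a coloured graph with
  $V(H)\subseteq V(G)$ whose vertices, edges, and colours are defined
  in $G$ by $\LC{k+h}$-formulae with parameters $\bar v$. Let $\hat H$
  be defined in $\hat G$ by the same formulae with parameters $\bar w$.
  Then $H\equiv_k\hat H$.
\end{lemma}

\begin{proof}
  In a sentence with $k$ variables, replace the atoms by their
  definitions and restrict the quantifiers to the defined vertex set,
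  using $h$ new variables for the parameters. The result is a
  $\LC{k+h}$-formula. It holds for $\bar v$ in $G$ if and only if the
  sentence holds in $H$, and likewise for $\bar w$, $\hat G$, and
  $\hat H$.
\end{proof}

\begin{corollary}\label{cor:indiv}
  Let $k\ge2$. If $\LC k$ identifies $G_{\bar v}$ for some $h$-tuple
  $\bar v$, then $\LC{k+h}$ identifies $G$.
\end{corollary}

\begin{proof}
  If $G\equiv_{k+h}\hat G$, choose $\bar w$ in $\hat G$ with the
  $\LC{k+h}$-type of $\bar v$. Then
  $G_{\bar v}\equiv_k\hat G_{\bar w}$ by Lemma~\ref{lem:subst}, and so
  $G\cong\hat G$.
\end{proof}

\section{The WL Dimension}\label{sec:wl}

The algorithm itself enters only through the following theorem.

\begin{theorem}[\cite{CFI92,IL90}]\label{thm:wl}
  For $k\ge1$, the algorithm $k$-WL distinguishes $G$ and $\hat G$ if
  and only if $G\not\equiv_{k+1}\hat G$. Hence $G$ has WL dimension at
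  most $k$ if and only if $\LC{k+1}$ identifies $G$.
\end{theorem}

Our induction starts from the same statement as the one in \cite{GK19}.

\begin{theorem}[\cite{KPS19}]\label{thm:planar}
  The logic $\LC4$ identifies every coloured planar graph.
\end{theorem}

\section{Necklaces, Strands and Beads}\label{sec:necklaces}

Throughout this section, $G$ is a graph embedded in a surface $\FS$. We
borrow the word ``necklace'' from \cite{GK19}. Our definition does not
mention shortest paths, so that it survives the insertion of new edges.

\begin{definition}\label{def:necklace}
  A \emph{necklace} of \emph{length} $\ell$ is a subgraph
  $N\subseteq G$ with a partition of $V(N)$ into \emph{layers} $V_t$,
  for $t\in\ZZ_\ell$, such that the following holds.
  \begin{enumerate}
  \item Every edge of $N$ joins two consecutive layers.
  \item At least three layers are singletons.
  \item $N$ contains a \emph{thread}, that is, a cycle
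    $v_0v_1\dots v_{\ell-1}$ with $v_t\in V_t$ for all $t$. All threads
    have the same class, and this class is not $0$.
  \end{enumerate}
  The necklace is \emph{trivial} if all layers are singletons. It is
  \emph{regular} if there are numbers $d_t^+,d_t^-$ such that, in $N$,
  each vertex of $V_t$ has exactly $d_t^+$ neighbours in $V_{t+1}$ and
  $d_t^-$ neighbours in $V_{t-1}$. It is \emph{$\LC k$-definable} if
  $E(N)$ and each layer are defined in $G$ by $\LC k$-formulae.
\end{definition}

The choice of three vertices in the next lemma follows \cite{GK19}, and
the argument about distances is Thomassen's 3-path argument
\cite{Tho90}.

\begin{lemma}\label{lem:exists}
  Suppose that $G$ has a shortest non-separating cycle of length
  $\ell\ne4$. Then $G_{u_1,u_2,u_3}$ has a $\LC3$-definable necklace
  for some vertices $u_1,u_2,u_3$.
\end{lemma}

\begin{proof}
  Let $C=v_0\dots v_{\ell-1}$ be such a cycle. A closed walk of length
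  less than $\ell$ is a sum of cycles shorter than $C$, so its class is
  $0$. It follows that distances in $C$ equal distances in $G$. Indeed,
  a path between two vertices of $C$ that is shorter than both arcs
  between them would form, with these arcs, two closed walks of length
  less than $\ell$ whose classes add up to $[C]\neq0$.

  As $\ell\neq4$, we have $\lceil\ell/3\rceil<\ell/2$, so there are
  $u_1,u_2,u_3$ that cut $C$ into three arcs of length less than
  $\ell/2$. Let $V_t$ consist of all vertices that have the same
  distances to $u_1,u_2,u_3$ as $v_t$. These sets are disjoint, because
  on a cycle at most two vertices are equidistant from two given
  distinct vertices. The three sets containing $u_1,u_2,u_3$ are
  singletons. Let $N$ consist of the $V_t$ and all edges between
  consecutive ones. Then $C$ is a thread. The vertices $u_1,u_2,u_3$
  cut any other thread $C'$ into arcs of the same lengths as those of
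  $C$. Thus $C+C'$ is a sum of three closed walks of length less than
  $\ell$, and $[C']=[C]$.
\end{proof}

For the rest of the section, we work in the following situation.

\begin{assumption}\label{ass:regular}
  $N$ is a non-trivial regular necklace of length $\ell$ in $G$.
\end{assumption}

Since there is a thread, all $d_t^\pm$ are positive. So from any vertex
of $N$ we can walk both \emph{forwards} and \emph{backwards} through
the layers. Take a maximal run $V_{p+1},\dots,V_{q-1}$ of non-singleton
layers. There is a singleton layer besides $V_p$ and $V_q$, so after
rotating the indices we have
\[
  V_0=\{r\}\qquad\text{and}\qquad 0<p<q<\ell.
\]

\begin{lemma}\label{lem:null}
  Every cycle in $N\setminus\{r\}$ is separating.
\end{lemma}

\begin{proof}
  For each vertex $v\neq r$ of $N$, fix a forward path $Q_v$ from $r$
  to $v$. Let $vw$ be an edge of $N\setminus\{r\}$, with $w$ in the
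  later layer. A forward path from $w$ to $r$ completes both $Q_v+vw$
  and $Q_w$ to threads, so $[Q_v+vw+Q_w]=0$. When we sum this over the
  edges of a cycle, the paths $Q_v$ cancel.
\end{proof}

We have $d_p^+=|V_{p+1}|\ge2$ and $d_q^-=|V_{q-1}|\ge2$. Choose $i,j$
with
\[
  p\le i<j\le q,\qquad d_i^+\ge2,\qquad d_j^-\ge2
\]
and with $j-i$ minimum. Then $d_t^+=d_t^-=1$ for $i<t<j$. We call these
layers $V_t$ and their vertices \emph{inner}.

\begin{definition}\label{def:bead}
  A \emph{strand} is a forward path in $N$ from $V_i$ to $V_j$. If
  $a\in V_i$ and $b\in V_j$ are joined by a strand, then the union of
  all strands from $a$ to $b$ is a \emph{bead} with \emph{ends} $a,b$.

  An $N$-bridge is \emph{local to} a bead $K$ if it has an attachment
  and $K$ is the only bead that contains all its attachments. Let $G_K$
  be the union of $K$ and the bridges local to $K$. Let $G_0$ be the
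  union of $N$ and the \emph{non-local} bridges, those local to no
  bead. A strand is \emph{exposed} if one of its inner vertices is an
  attachment of a non-local bridge.
\end{definition}

Each inner vertex lies on exactly one strand, and so in exactly one
bead. The graph $G$ is the union of $G_0$ and the $G_K$. We have
$G_K\cap G_0=K$, and distinct graphs $G_K$ can meet only in ends of
their beads.

\begin{lemma}\label{lem:two}
  Some bead has at least two strands. In particular, $j\ge i+2$.
\end{lemma}

\begin{proof}
  The union of all strands has minimum degree at least $2$, so it
  contains a cycle $Z$. This cycle is a union of strands and visits
  $V_i$ and $V_j$ alternately. If it has only one vertex in $V_i$, then
  it consists of two strands with the same ends, and $j\ge i+2$ because
  $G$ is simple.

  Suppose that $Z$ contains distinct $a,a'\in V_i$. They divide $Z$
  into paths $P_1,P_2$, each of which passes through $V_j$. Walk
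  backwards from $a$ and $a'$ simultaneously until the two walks first
  meet, say in $c$. This happens in $V_p$ at the latest and yields a
  third path $P_3$ from $a$ to $a'$. By Lemma~\ref{lem:null}, any two
  of the three paths form a separating cycle. However, we can walk
  backwards from $c$ to $r$, and forwards from any vertex of $V_j$ to
  $r$, without meeting $P_1\cup P_2\cup P_3$ again. This contradicts
  Lemma~\ref{lem:theta}.
\end{proof}

\begin{lemma}\label{lem:exposed}
  Let $K$ be a bead with at least two strands.
  \begin{enumerate}
  \item At most two strands of $K$ are exposed.
  \item Some strand of $K$ has a side on which no edge of $G_0$ leaves
    its inner vertices.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The graph $N\setminus K$ is connected. Indeed, from a non-inner
  vertex we reach $r$ by walking away from the inner layers, and every
  strand not in $K$ has an end outside $K$. Let $A$ be the component of
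  $G\setminus K$ that contains $N\setminus K$. A non-local bridge
  attached to an inner vertex of $K$ also has an attachment in
  $N\setminus K$. Hence every edge in $E(G_0)\setminus E(N)$ at an
  inner vertex of $K$ has its other end in $A$.

  Now (1) follows from Lemmas~\ref{lem:null} and~\ref{lem:theta}. If
  $K$ has more than two strands, then one of them is not exposed, which
  gives (2). Otherwise $K$ is a separating cycle, and for (2) we take
  either strand and the side of $K$ that does not contain $A$.
\end{proof}

Let $G'$ be obtained from $G_0$ by adding, for each bead, a \emph{new
edge} between its ends. This graph is simple: an edge of $G$ between
the ends of a bead is a local bridge, and so it is absent from $G_0$.
Let $N'$ be obtained from $N$ by deleting the inner layers and adding
the new edges.

\begin{lemma}[Shortening Lemma]\label{lem:shorten}
  Suppose that every bead has at least two strands. Then $G'$ has an
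  embedding in $\FS$ in which $N'$ is a necklace of length less than
  $\ell$.
\end{lemma}

\begin{proof}
  Keep the embedding of $G_0$. Draw each new edge closely along the
  free side of the strand given by Lemma~\ref{lem:exposed}(2), so that
  edge and strand bound a disk. Every thread of $N$ yields a thread of
  $N'$. Conversely, replacing the new edge in a thread of $N'$ by the
  strand next to it yields a thread of $N$ with the same class.
  Finally, there is an inner layer by Lemma~\ref{lem:two}, and no inner
  layer is a singleton.
\end{proof}

\section{Upper Bound on the WL Dimension}\label{sec:main}

We prove both bounds, for coloured graphs, by induction on the genus.
The induction hypothesis is used in the following form.

\begin{assumption}\label{ass:induction}
  $\FS$ is a surface and $s\ge3$. The logic $\LC s$ identifies all
  coloured planar graphs, and all coloured graphs that have an
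  embedding in $\FS$ disjoint from some non-separating simple closed
  curve.
\end{assumption}

Under this assumption, we shall prove the following.

\begin{lemma}[Inductive Step]\label{lem:step}
  The logic $\LC{s+4}$ identifies every coloured graph embedded in
  $\FS$.
\end{lemma}

We begin with the familiar observation that uniquely coloured vertices
can be deleted at no cost.

\begin{lemma}\label{lem:delete}
  Let $G$ be a coloured graph embedded in $\FS$, and let $X$ be a set
  of vertices each of which is the only one of its colour. If
  $G\setminus X$ is disjoint from a non-separating simple closed curve,
  then $\LC s$ identifies $G$.
\end{lemma}

\begin{proof}
  Let $G\equiv_s\hat G$. The colours of $X$ single out a set
  $\hat X\subseteq V(\hat G)$ and an isomorphism between the subgraphs
  induced by $X$ and $\hat X$. Record in the colour of each vertex of
  $G\setminus X$ its neighbours in $X$ and the colours of the edges to
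  them, in both orientations. Do the same in $\hat G\setminus\hat X$.
  The resulting graphs are $\LC s$-equivalent by
  Lemma~\ref{lem:subst}, and thus isomorphic by
  Assumption~\ref{ass:induction}. The two isomorphisms combine to one
  from $G$ to $\hat G$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:main}
  Let $G$ be a coloured graph embedded in $\FS$ that has a
  $\LC{s+1}$-definable necklace $N$. Then $\LC{s+1}$ identifies $G$.
\end{lemma}

\begin{proof}
  We use induction on the length $\ell$ of $N$. Let
  $G\equiv_{s+1}\hat G$; in particular, the two graphs have the same
  order. In this proof, ``type'' and ``definable'' refer to
  $\LC{s+1}$.

  Choose a thread $v_0\dots v_{\ell-1}$. As $V_t$ is definable, it
  contains all vertices of the type of $v_t$. Delete all other vertices
  from $V_t$, for every $t$. What remains of $N$ is again a definable
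  necklace of length $\ell$. So we may assume that \emph{each layer
  consists of the vertices of one type}. Then $N$ is regular.

  If $N$ is trivial, it is a non-separating cycle. We colour the
  vertices of both graphs by their types and obtain $G\cong\hat G$ from
  Lemmas~\ref{lem:subst} and~\ref{lem:delete}, with $X=V(N)$. This
  covers the base case $\ell=3$.

  Otherwise Assumption~\ref{ass:regular} holds, and we use the notation
  introduced after it. By Lemma~\ref{lem:two}, the layer $V_{i+1}$ is
  inner. So each $x\in V_{i+1}$ lies on a unique strand $P_x$ and in a
  unique bead $K_x$, and all strands and beads arise in this way.

  The formulae for $N$ and its layers define a subgraph $\hat N$ of
  $\hat G$. Since $G\equiv_{s+1}\hat G$, it is partitioned into layers,
  its edges join consecutive layers, and it has the same degrees
  $d_t^\pm$. Definition~\ref{def:bead} does not refer to the embedding,
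  so it applies to $\hat N$, with the same $i$ and $j$. This gives us
  strands, beads, and graphs $\hat G_0$, $\hat G_{\hat K}$, $\hat G'$.

  \begin{claim}\label{cl:def}
    The graphs $G_0$ and $G'$ are definable, and $P_x$, $K_x$, and
    $G_{K_x}$ are definable with the parameter $x$. The same formulae
    define the corresponding graphs for $\hat G$.
  \end{claim}

  \begin{claimproof}
    We build on the formulae for $N$ and its layers, and we introduce
    only subformulae with at most $4\le s+1$ free variables. Let $x,x'$
    range over $V_{i+1}$. A vertex lies on $P_x$ if it is reached from
    $x$ by a forward or a backward path of $N$ within
    $V_i,\dots,V_j$. We have $K_x=K_{x'}$ if $P_x$ and $P_{x'}$ contain
    the same vertices of $V_i\cup V_j$. A vertex lies in $K_x$ if it
    lies on some $P_{x'}$ with $K_x=K_{x'}$. For an edge
    $yy'\notin E(N)$, let $\att(y,y',z)$ say that some path from $y$ or
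    $y'$ to $z$, possibly of length $0$, meets $N$ exactly in $z$. This
    defines the attachments of the bridge containing $yy'$. Up to here,
    three variables suffice. The bridge is local to $K_x$ if and only
    if
    \[
      \exists z\,\att(y,y',z)\;\wedge\;
      \forall x'\Big(K_x=K_{x'}\leftrightarrow
      \forall z\big(\att(y,y',z)\to z\in V(K_{x'})\big)\Big).
    \]
    Now $G_{K_x}$ arises from $K_x$ by adding these edges $yy'$ and
    their ends. The graph $G_0$ arises from $G$ by deleting, for all
    $x$, these edges and their ends outside $N$. The new edges join a
    vertex of $V_i$ and a vertex of $V_j$ that lie on a common $P_x$.
  \end{claimproof}

  \begin{claim}\label{cl:uniform}
    All beads of $N$ have the same number $m\ge2$ of strands. If some
    strand is exposed, then $m=2$.
  \end{claim}

  \begin{claimproof}
    By Claim~\ref{cl:def}, the type of $x$ determines the number
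    $|V(K_x)\cap V_{i+1}|$ of strands of $K_x$. It also determines
    whether $P_x$ is exposed, that is, whether an inner vertex of $P_x$
    meets an edge in $E(G_0)\setminus E(N)$. All $x\in V_{i+1}$ have
    the same type, so the claim follows from Lemmas~\ref{lem:two}
    and~\ref{lem:exposed}(1).
  \end{claimproof}

  We refine the colourings of all graphs derived from $G$ and $\hat G$
  as follows. Each vertex records its type in $G$ or $\hat G$, each old
  edge records whether it belongs to $N$ or $\hat N$, and the new edges
  get a colour of their own. Then $G'\equiv_{s+1}\hat G'$ by
  Claim~\ref{cl:def} and Lemma~\ref{lem:subst}. By the Shortening
  Lemma, $G'$ embeds in $\FS$ with the shorter necklace $N'$, which is
  definable from the colours. So by induction there is an isomorphism
  \[
    \phi\colon G'\to\hat G'.
  \]
  It maps $G_0$ onto $\hat G_0$ and, layer by layer, $N$ onto $\hat N$.
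  In particular, it induces a bijection between the beads.

  \begin{claim}\label{cl:bead}
    For every bead $K$ of $N$ there is an isomorphism
    $\psi_K\colon G_K\to\hat G_{\phi(K)}$ that agrees with $\phi$ on
    the ends of $K$ and, if $m=2$, on all of $K$.
  \end{claim}

  \begin{claimproof}
    Pick $v\in V(K)\cap V_{i+1}$. As $\phi$ preserves types,
    $(G,v)\equiv_{s+1}(\hat G,\phi(v))$. Mark the vertices of $P_v$ in
    $G_K$ and those of $P_{\phi(v)}=\phi(P_v)$ in $\hat G_{\phi(K)}$.
    By Claim~\ref{cl:def} and Lemma~\ref{lem:subst}, the two marked
    graphs are $\LC s$-equivalent.

    The vertices of $P_v$ have distinct types, so each of them now has
    a unique colour. Extend $P_v$ to a thread by walking from both ends
    to $r$. This thread is non-separating and meets $G_K$ only in
    $P_v$. Hence Lemma~\ref{lem:delete}, with $X=V(P_v)$, yields an
    isomorphism $\psi_K$ between the marked graphs. It preserves marks
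    and layers, so it agrees with $\phi$ on $P_v$. If $m=2$, each of
    the two graphs has just one unmarked vertex in each inner layer, so
    $\psi_K$ agrees with $\phi$ on the other strand as well.
  \end{claimproof}

  Let $\pi$ be equal to $\psi_K$ on $V(G_K)$, for every bead $K$, and
  equal to $\phi$ on all remaining vertices. The graphs $G_K$ overlap
  only in ends of beads, where all these maps agree with $\phi$, and
  the graphs $\hat G_{\phi(K)}$ overlap in the same way. Thus $\pi$ is
  a well-defined bijection from $V(G)$ to $V(\hat G)$, and it maps each
  $G_K$ isomorphically onto $\hat G_{\phi(K)}$.

  The edges of $G$ in no $G_K$ are the edges of $G_0$ in no bead, and
  $\phi$ maps them, with their colours, onto the corresponding edges of
  $\hat G$. It remains to check that $\pi(w)=\phi(w)$ for each end $w$
  of such an edge. This is clear if $w$ is not an inner vertex. If it
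  is, then its strand is exposed, so $m=2$ by Claim~\ref{cl:uniform}
  and $\pi(w)=\phi(w)$ by Claim~\ref{cl:bead}. Hence $\pi$ is an
  isomorphism from $G$ to $\hat G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
  Let $G$ be embedded in $\FS$. If it has no non-separating cycle, then
  it is planar by Lemma~\ref{lem:planar}, and $\LC s$ identifies it. If
  it has a non-separating cycle $v_1v_2v_3v_4$ of length $4$, then
  $\LC s$ identifies $G_{v_1,v_2,v_3,v_4}$ by Lemma~\ref{lem:delete}.
  Otherwise, $\LC{s+1}$ identifies some $G_{u_1,u_2,u_3}$ by
  Lemmas~\ref{lem:exists} and~\ref{lem:main}. In each case,
  $\LC{s+4}$ identifies $G$ by Corollary~\ref{cor:indiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:wl}, it suffices to show that $\LC{4g+4}$
  identifies every coloured graph embedded in a surface $\FS$ of Euler
  genus $g$. For $g=0$, this is Theorem~\ref{thm:planar}. For $g\ge1$,
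  Fact~\ref{fact:cut} and the induction hypothesis give
  Assumption~\ref{ass:induction} with $s=4(g-1)+4=4g$, and
  Lemma~\ref{lem:step} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orient}]
  We run the same induction over orientable surfaces only, with
  $\LC{2g+4}$ in place of $\LC{4g+4}$. For $g\ge2$, the second part of
  Fact~\ref{fact:cut} gives Assumption~\ref{ass:induction} with
  $s=2(g-2)+4=2g$.
\end{proof}

\section{Concluding Remarks}

We have derived the bounds $4g+3$ and $2g+3$ from one operation on
necklaces. Of the four variables spent on each cut, three hold the
necklace in place and one selects a strand. The fourth is needed only
inside the pieces $G_K$ and not for passing from $G$ to $G'$. This is
why the necklace can be shortened any number of times at no further
cost.

The planar case only determines the additive constant, and
Lemma~\ref{lem:step} holds already for $s=3$. So if
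Theorem~\ref{thm:planar} is replaced by the version for coloured graphs
of the result in \cite{GMRV26}, the same induction gives $4g+2$ and
$2g+2$, a consequence anticipated in \cite{GK19}. Whether the factor
$4$ can be lowered to $3$ or $2$, as suggested there, is not settled by
our argument.

\end{document}
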